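# Forbidding Infinitely Many Subgraphs: A Meta-Classification for All Monotone Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson et al. proved a dichotomy for C123-problems on $\mathcal H$-subgraph-free graphs when $\mathcal H$ is finite, and asked what happens when $\mathcal H$ is infinite. Let $t(n)$ be the largest treewidth of an $\mathcal H$-subgraph-free graph on at most $n$ vertices. Under strengthened conditions, which List 3-Colouring and Weighted Dominating Set satisfy, we show that for *every* $\mathcal H$ the optimal running time is $2^{t(n)^{1\pm o(1)}}$, up to polynomials in $n$. The lower bound assumes a non-uniform version of the Satisfiability Hypothesis. It rests on an unconditional structure theorem: a graph of treewidth $t$ contains a subdivision of every subcubic graph on $t^{1-o(1)}$ vertices, if edges may cross inside copies of a prescribed planar gadget. We also extend the exact dichotomy to a large family of infinite sets $\mathcal H$. Finally, unless $\mathsf P=\mathsf{NP}$, no C123-problem has a dichotomy between $\mathsf P$ and $\mathsf{NP}$-complete for all $\mathcal H$.

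**Keywords:** forbidden subgraph; meta-classification; treewidth; crossover gadget

## 1 Introduction

A meta-classification determines, for a whole family of problems at once, which restrictions of the input make them easy. For forbidden minors and forbidden topological minors, the dividing line is bounded treewidth, however many graphs are forbidden. Johnson et al. [1] proved an analogue for forbidden subgraphs.

A graph is *$\mathcal H$-subgraph-free* if none of its subgraphs is isomorphic to a member of $\mathcal H$. It is *subcubic* if its degrees are at most 3. Its *$p$-subdivision* replaces every edge by a path of length $p+1$. A *C123-problem* $\Pi$ has the following properties.

- **C1.** $\Pi$ is efficiently solvable on classes of bounded treewidth.
- **C2.** $\Pi$ is hard on subcubic graphs.
- **C3.** For some $k\ge1$, which we call a *step* of $\Pi$, it is hard on the $kp$-subdivisions of subcubic graphs for every $p\ge 1$.

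**Theorem 1 ([1]).** *For finite $\mathcal H$, a C123-problem is efficiently solvable on $\mathcal H$-subgraph-free graphs if they have bounded treewidth, and is hard otherwise.*

Later classifications, such as [2, 3], also keep $\mathcal H$ finite. Allowing infinite $\mathcal H$ means allowing every *monotone* (subgraph-closed) class. This case is Open Problem 3 of [1], and Kamiński [4] raised it for Max-Cut. Here treewidth may grow very slowly, so we define

$$t_{\mathcal H}(n)=\max\{\operatorname{tw}(G): G\text{ is }\mathcal H\text{-subgraph-free and }|V(G)|\le n\}.$$

The closest earlier results are lower bounds in terms of such growth. Kreutzer and Tazari [5] and Ganian et al. [6] showed that monadic second-order model checking is intractable on monotone classes whose treewidth suitably exceeds a large power of $\log n$. Chandrasekaran, Srebro and Harsha [7] embedded planar instances of a Boolean problem in a grid minor.

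With the recent excluded grid theorem of Hajiaghayi [8], the method of [7] gives at best $2^{t^{1/6-o(1)}}$ for treewidth $t$. It cannot pass $2^{\sqrt t}$, since the largest grid minor may have side $O(\sqrt{t/\log t})$ [9]. The embeddings of Marx [10] and of Chuzhoy and Li [11] have almost linear size. However, their paths overlap, so a vertex must store several values. A vertex in List 3-Colouring has no room for that.

### 1.1 Our Results

A *crossover* is a connected subcubic graph $K$ with exactly four leaves $a,b,a',b'$ that can be drawn in a disc with the leaves on the boundary in this order. A *$K$-drawing* of a subcubic graph $F$ is obtained as follows.

1. Take a subdivision of $F$.
2. Choose pairwise disjoint edges of it, none incident with a vertex of $F$, and group them into pairs, called *crossings*.
3. Replace each crossing $\{uu',vv'\}$ by a subdivision of $K$, identifying $a,a',b,b'$ with $u,u',v,v'$.

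Our framework has two conditions, which together imply C1–C3.

- **C1⁺.** $\Pi$ is solvable in time $2^{w^{1+o(1)}}n^{O(1)}$ on $n$-vertex graphs of treewidth $w$.
- **C23⁺.** There are a crossover $K$ and two polynomial-time algorithms. The first maps a 3-CNF formula $\varphi$ with $m$ clauses to a subcubic graph $F_\varphi$ with $O(m)$ vertices. The second, given $\varphi$ and any $K$-drawing $D$ of $F_\varphi$, outputs an instance of $\Pi$ on $D$ that is a yes-instance if and only if $\varphi$ is satisfiable.

Some strengthening of C1–C3 is necessary: Independent Set is a C123-problem, yet it is easy on bipartite graphs.

The Exponential Time Hypothesis was refuted in 2026 by algorithms of OpenAI and Anthropic (see [13]). The Satisfiability Hypothesis (SH) of Stearns and Hunt [12] remains plausible [13]. As $\mathcal H$ may be undecidable, and may allow large treewidth only at rare sizes, we use the following stronger form.

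**Non-uniform SH.** For every $\varepsilon>0$ and all sufficiently large $m$, circuits deciding the satisfiability of 3-CNF formulas with at most $m$ clauses have size at least $2^{m^{1-\varepsilon}}$.

Our main result is the following.

**Theorem 2.** *Let $\Pi$ satisfy C1⁺ and C23⁺, and let $\mathcal H$ be any set of graphs. Then $\Pi$ is solvable on $\mathcal H$-subgraph-free graphs in time $2^{t_{\mathcal H}(n)^{1+o(1)}}n^{O(1)}$. Assuming non-uniform SH, if it is solvable in time $T(n)\ge n$ on such graphs with at most $n$ vertices, then for every $\varepsilon>0$,*
$$\log T(n)=\Omega\big(t_{\mathcal H}(n)^{1-\varepsilon}\big).$$

Thus treewidth $n^{a+o(1)}$, with $a>0$, means running time $2^{n^{a+o(1)}}$. Polynomial time requires $t_{\mathcal H}(n)\le(\log n)^{1+o(1)}$. For the three problems of Section 5.1, $t_{\mathcal H}(n)=O(\log n)$ suffices. Section 6 shows that the $o(1)$ in the necessary condition cannot be removed.

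Theorem 2 follows from a structure theorem that needs no hypothesis.

**Theorem 3.** *For every crossover $K$ there is a constant $c$ such that every graph of treewidth $t\ge4$ contains, as a subgraph, a $K$-drawing of every subcubic graph with at most $t/2^{c\sqrt{\log t\log\log t}}$ vertices.*

The exponent 1 of $t$ is optimal. Indeed, a $K$-drawing of $F$ has treewidth $\Omega(\operatorname{tw}(F))$, and cubic expanders have linear treewidth.

We next return to the original conditions. A *thread* is a path whose inner vertices have degree 2. A set $\mathcal H$ has *period $q$* if, for some $\ell$, being $\mathcal H$-subgraph-free is unaffected when a thread of length at least $\ell$ is lengthened by $q$. A C123-problem is *planar* if C3 holds already for planar subcubic graphs.

**Theorem 4.** *Let $\Pi$ be a C123-problem with step $k$, and let $\mathcal H$ have a period coprime to $k$. Suppose that $\Pi$ is planar or that $\mathcal H$ has only finitely many non-planar members. Then $\Pi$ is efficiently solvable on $\mathcal H$-subgraph-free graphs if they have bounded treewidth, and is hard otherwise.*

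Finite sets have period 1, so Theorem 4 contains Theorem 1. Every set definable in counting monadic second-order logic has a period. Hence, for planar problems of step 1, the dichotomy holds for all definable $\mathcal H$. A related result for classes closed under topological minors is due to Makowsky and Mariño [14].

Some restriction on $\mathcal H$ is unavoidable.

**Theorem 5.** *Suppose $\mathsf P\ne\mathsf{NP}$. Let $\Pi\in\mathsf{NP}$ be a C123-problem with respect to polynomial time and $\mathsf{NP}$-hardness. Then $\Pi$ is neither in $\mathsf P$ nor $\mathsf{NP}$-hard on some monotone class that can be recognised in polynomial time.*

### 1.2 Organization

Section 2 lists the known results that we use. Section 3 proves Theorem 3, and Section 4 proves Theorems 2 and 4. Section 5 gives applications. Section 6 treats the limitations, including Theorem 5. Section 7 states open problems.

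## 2 Preliminaries

Logarithms are binary. An instance on $n$ vertices has size polynomial in $n$. A vertex set is *connected* if it induces a connected subgraph.

For disjoint $A,B\subseteq V$, let $d(A,B)$ be the number of edges between $A$ and $B$, and let $d(A)=d(A,V\setminus A)$. For all $A,B\subseteq V$,
$$d(A\cap B)+d(A\cup B)\le d(A)+d(B),\qquad d(A\setminus B)+d(B\setminus A)\le d(A)+d(B). \tag{1}$$

A subdivision of a $K$-drawing of $F$ is again a $K$-drawing of $F$. We also need the following.

**Observation 1.** *Given a $K$-drawing $D$ of $F$ and a subdivision of $F'$ in $F$, we can find a $K$-drawing of $F'$ in $D$ in polynomial time.*

To see this, keep each crossing whose two edges are both used. If only one is used, replace it by a path through the copy of $K$.

We use the following known results.

- **(R1)** [16] A graph of treewidth $t$ has a subcubic topological minor with $O(t^4)$ vertices and treewidth $t/(\log t)^{O(1)}$.
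- **(R2)** [17] There is a constant $c_1$ such that, for $p\geq2$, treewidth at least $p^{c_1}$ forces a $p\times p$ grid minor.
- **(R3)** [18, 2.1] Let $g\ge y\ge1$ and $p>y(g+2y)$. Let $Y$ be a set of $y$ vertices in a graph with a model of the $p\times p$ grid. Suppose that no separation of order less than $y$ has $Y$ on one side and all branch sets of some row on the other. Then the graph has a model of the $g\times g$ grid in which each of the first $y$ branch sets of the first column meets $Y$.
- **(R4)** [19] For every planar subcubic $F$ and every $p\geq1$, each graph of sufficiently large treewidth contains a subdivision of $F$ in which each edge becomes a path of length divisible by $p$.
- **(R5)** [20] A *bramble* is a family of connected sets that pairwise intersect or are adjacent. Treewidth is at least $w$ if and only if some bramble cannot be hit by $w$ vertices.
- **(R6)** [21] Suppose that, in a connected multigraph with at most $N$ edges, every cut has at least half as many edges as the demand it separates. Then all demands can be routed fractionally with $O(\log N)$ flow on each edge.
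- **(R7)** Consider events $E$, each determined by $j(E)\ge1$ of a family of independent variables, and give $E$ the weight $2^{j(E)}\Pr(E)$. If the events involving any one variable have total weight at most $1/2$, then with positive probability no event occurs. This is the Lovász Local Lemma [22] with these weights.

## 3 The Proof of Theorem 3

Fix a crossover $K$. In this section $H$ is a connected subcubic graph with vertex set $V$. A set $Y$ of leaves, of even size, is *routable* if for every perfect matching $M$ on $Y$, the graph $H$ contains a $K$-drawing of $M$ in which each $u\in Y$ represents itself.

We route $Y$ by dividing $H$ into parts, choosing short random paths through the parts, and recursing inside the large parts. The number of leaves that we can route drops by only a polylogarithmic factor at each level.

Three ingredients are adapted from earlier work. The decomposition is in the spirit of Räcke [23]. Lemma 1 adapts the standard count of important cuts [24, Chapter 8]. Choosing short paths by the Local Lemma goes back to Leighton, Rao and Srinivasan [25].

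### 3.1 Tangles

We use an edge version of the tangles of Robertson and Seymour. A *tangle of order $k$* is a family of sets $A\subseteq V$ with $d(A)<k$, called *light* sets, such that:

- whenever $d(A)<k$, one of $A$ and $V\setminus A$ is light;
- no three light sets cover $V$;
- every singleton is light.

It follows that a set $S$ with $d(S)<k$ is light if it is covered by two light sets. Also $k\le |E(H)|$, as otherwise adding singletons one at a time would make $V$ light.

A light set $C$ is *closed* if $d(A)>d(C)$ for every light $A\supsetneq C$. A set $Y$ of leaves is *free* if $|A\cap Y|\le d(A)$ for every light $A$.

**Lemma 1.** *(a) Every non-empty light set $C$ has a closed superset $\overline C$, with $d(\overline C)\le d(C)$, that lies in every closed superset of $C$. If $C$ is connected, so is $\overline C$.*

*(b) Every vertex lies in at most $4^j$ connected closed sets $A$ with $d(A)\le j$.*

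*Proof.* (a) Choose a light superset $\overline C$ of $C$ with minimum $d(\overline C)$, and maximal subject to this. It is closed. If $C$ is connected, then so is $\overline C$, as otherwise its component containing $C$ would be a better choice.

Let $A\supseteq C$ be closed. Then $d(A\cap\overline C)\ge d(\overline C)$, so (1) gives $d(A\cup\overline C)\le d(A)$. Hence $A\cup\overline C$ is light and equals $A$.

(b) Fix an order of the edges. We encode such a set $A\ni v$ by a binary word. Start with $C=\overline{\{v\}}$. While some edge leaving $C$ is unexamined, examine the first such edge, and let $w$ be its outer end.

- If $w\notin A$, write 0.
- If $w\in A$, write 1 and replace $C$ by $\overline{C\cup\{w\}}$. This is defined, since $d(C\cup\{w\})\le d(C)+1\le d(A)$.

By (a), $C\subseteq A$ throughout. At the end $C=A$, because $A$ is connected. Each 1 increases $d(C)$, and each 0 comes from a different edge leaving $A$. So the words have length at most $2j$. A word determines the run of the procedure, so the words are distinct and none is a prefix of another. ∎

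For $P\subsetneq V$, let $H_P$ be $H[P]$ with a new leaf, called a *port*, for each edge leaving $P$. The port is attached to the end of that edge in $P$. For $\Lambda\ge1$, call $P$ *$\Lambda$-linked* if every partition $P=P_1\cup P_2$ satisfies
$$\min\{d(P_1,V\setminus P),\,d(P_2,V\setminus P)\}\le\Lambda\, d(P_1,P_2).$$
Then $H_P$ is connected. Its set $X$ of ports satisfies
$$\min\{|A\cap X|,|X\setminus A|\}\le\Lambda\, d(A)\quad\text{for all }A\subseteq V(H_P),\tag{2}$$
because a port separated from its neighbour contributes 1 to $d(A)$.

If $|X|>9\Lambda$, the sets $A$ with $d(A)<|X|/(3\Lambda)$ and $|A\cap X|<|X|/3$ form the *port tangle* of $H_P$. It has order $|X|/(3\Lambda)$, and each light $A$ contains at most $\Lambda d(A)$ ports.

The next lemma lets free leaves branch out without meeting each other.

**Lemma 2.** *Let $Y\neq\emptyset$ be free in a tangle of order $k$, and let $h\ge1$ be an integer with $h|Y|<k$. There are a closed set $C$ with $d(C)=h|Y|$ and disjoint connected sets $T_u\subseteq C$, for $u\in Y$, such that $u\in T_u$ and exactly $h$ edges join $T_u$ to $B=V\setminus C$. Moreover, $B$ is 1-linked.*

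*Proof.* Start with $C=Y$ and $T_u=\{u\}$. We maintain three properties: $C$ is light, no light superset of $C$ has smaller $d$-value, and every edge leaving $C$ starts in some $T_u$. They hold initially because $Y$ is free. We alternate two operations.

First, replace $C$ by $\overline C$. We have $d(\overline C)=d(C)$, and every set between $C$ and $\overline C$ has $d$-value at least $d(C)$. By Menger's theorem, edge-disjoint paths through $\overline C\setminus C$ match the edges leaving $C$ to the edges leaving $\overline C$. Their interiors are disjoint, since $H$ is subcubic. Extend the sets $T_u$ along these paths.

Second, suppose that fewer than $h$ of the edges leaving $C$ start in $T_u$. Take one, with outer end $v$. Then $d(C\cup\{v\})\le d(C)+1<k$, so $C\cup\{v\}$ is light. As $C$ is closed, $d(C\cup\{v\})=d(C)+1$. So $v$ has one edge to $C$ and two further edges. Add $v$ to $C$ and to $T_u$. The three properties persist, and $T_u$ gains one outgoing edge.

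The process ends with the required $C$ and $T_u$. Suppose that $B=B_1\cup B_2$ is a partition with $d(B_1,B_2)<d(C,B_i)$ for $i=1,2$. Then $d(C\cup B_i)<d(C)$, so neither $C\cup B_1$ nor $C\cup B_2$ is light. Hence $B_1$, $B_2$ and $C$ are three light sets covering $V$, a contradiction. ∎

### 3.2 Routing Few Leaves

**Lemma 3.** *There is a constant $c_0\ge3$ such that every set $Y$ of even size $y$ that is free in a tangle of order $k\ge y^{c_0}$ is routable.*

*Proof.* For $y=2$ a path suffices, so let $y\ge4$. Partition $V$ into connected light parts $P$ with $d(P)<y$, minimising $\sum_P d(P)$. The partition into singletons is a candidate.

*Claim.* A light set $A$ with $d(A)<y$ meets fewer than $2y$ parts.

A part that meets $A$ without lying in it contains an edge leaving $A$, so there are fewer than $y$ such parts. Suppose that at least $y$ parts lie in $A$, and let $A_0$ be their union. Choose $A'$ with $A_0\subseteq A'\subseteq A$ and minimum $d(A')$. Every other part $P$ has $d(A'\setminus P)\ge d(A')$, so $d(P\setminus A')\le d(P)$ by (1). The components of $A'$ and of the sets $P\setminus A'$ now form a partition with a smaller sum, as $d(A')<y$. This proves the claim.

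Let $Q$ be the minor obtained by contracting the parts, and let $Z$ be a set of fewer than $k/y$ parts. Any union of members of $Z$ and components of $Q-Z$ has $d$-value less than $k$. As $V$ is not light, some component of $Q-Z$ has a light complement. Any two such components, for any choices of $Z$, intersect. So $\operatorname{tw}(Q)\ge k/y-1$ by (R5).

Take $g=c_2y^2$ for a large constant $c_2$, and $p=y(g+2y)+1$. If $c_0$ is large, (R2) gives a model of the $p\times p$ grid in $H$ whose branch sets are unions of parts.

Suppose that a separation of order less than $y$ separates $Y$ from a row. Assign each separator vertex to a side containing at least half of its edges, except that members of $Y$ go to the side of $Y$. Each separator vertex accounts for at most one edge of the resulting cut. We obtain $S\supseteq Y$ with $d(S)<y$. As $Y$ is free, $V\setminus S$ is light. But it meets more than $p-y\ge2y$ parts, contrary to the claim. So (R3) applies.

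In the $g\times g$ grid, start $y$ paths at the first $y$ vertices of the first column, and spread them to rows a large constant distance apart. Using at most $y^2$ swaps of neighbouring paths, make every matched pair of paths neighbours, and join them. Each swap is made by a subdivision of $K$ in a square of constant size. The result is a $K$-drawing of the matching. It is subcubic, so it lifts through the model to $H$. ∎

### 3.3 Short Flows

Write $\operatorname{vol}(S)$ for the sum of the degrees in $S$.

**Lemma 4.** *Let $Q$ be a connected multigraph with at most $N$ edges, let $X$ be a set of leaves, and let $\beta\geq1$. Suppose that $|E(Q)|\le\beta|X|$ and that every $S\subseteq V(Q)$ satisfies*
$$\min\{|S\cap X|,|X\setminus S|\}\le d(S),\qquad \min\{\operatorname{vol}(S),\operatorname{vol}(V(Q)\setminus S)\}\le\beta\, d(S).$$
*Then, for every perfect matching on $X$, one unit of flow can be sent between each matched pair, along paths of length $O(\beta\log N)$ and with $O(\log N)$ total flow on each edge.*

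*Proof.* By (R6), every $x\in X$ can simultaneously send $1/|X|$ to every member of $X$, with at most $\gamma=O(\log N)$ on each edge. The total length of this flow is at most $\gamma\beta|X|$. Call $x$ *good* if its flow has total length at most $2\gamma\beta$, and *bad* otherwise. At least half of $X$ is good.

A good leaf sends at least $3/4$ of its flow along paths of length at most $8\gamma\beta$. So the short flows of two good leaves have at least $1/2$ in common at their destinations. Concatenating them and scaling by at most 2 gives a unit flow between the two leaves, with lengths at most $16\gamma\beta$.

It remains to join the bad leaves to distinct good ones by short paths. Put a unit supply at every bad leaf and a unit demand at equally many good leaves. The net supply of any set $S$ is at most $d(S)$. Give each edge capacity 2 and cost 1 in each direction, and take an integral flow of minimum cost. Duality gives integer potentials $\pi$ such that:

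- if flow passes from $u$ to $v$, then $\pi(v)\ge\pi(u)+1$;
- if $uv$ is an edge with $\pi(v)\ge\pi(u)+2$, then two units pass from $u$ to $v$.

Let $S_i=\{v:\pi(v)\le i\}$. No flow enters $S_i$, so at most $d(S_i)$ units leave it. Hence at least half of the edges leaving $S_i$ join level $i$ to level $i+1$. Therefore
$$\operatorname{vol}(S_{i+1})\ge\operatorname{vol}(S_i)+\tfrac12d(S_i),\qquad \operatorname{vol}(V(Q)\setminus S_{i-1})\ge\operatorname{vol}(V(Q)\setminus S_i)+\tfrac12d(S_i).$$
For each non-empty proper $S_i$, one of these is growth by a factor of at least $1+1/(2\beta)$. So $\pi$ spans $O(\beta\log N)$ levels, and this bounds the length of every flow path.

Now route each matched pair through the corresponding good leaves, shortening walks to paths. Each good leaf is used at most twice, so each edge carries at most $4\gamma+2$. ∎

### 3.4 The Induction

Let $N$ be sufficiently large in terms of $K$, and put
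$$\Lambda=\lceil4\log(2N)\rceil,\qquad L=\big\lceil2^{\sqrt{\log N\log\log N}}\big\rceil,\qquad \lambda_r=L^6\Lambda^{3r},\qquad b_0=3\Lambda(24\Lambda)^{c_0}.$$
As $N$ grows, $L$ outgrows every fixed power of $\Lambda$. In particular, $b_0\le L$.

**Lemma 5.** *Let $H$ have $n\le N$ edges. Let $Y$ have even size $y\ge2$ and be free in a tangle of order $k\ge\lambda_ry$. If $ny\le L^r$, then $Y$ is routable.*

*Proof.* We use induction on $r$. For $r=0$ the statement is vacuous. We may assume that $k$ is the largest integer for which $Y$ is free in some tangle of order $k$.

Apply Lemma 2 with $h=\lfloor(k-1)/y\rfloor$ to obtain $C$, $B$ and the sets $T_u$. Note that $k\le2yh$ and $h\ge\lambda_r/2$.

Put $\sigma=n/(3L)$, which is at least 1. Call $P\subseteq B$ *admissible* if
$$|P|\le\sigma\quad\text{or}\quad d(P)\le k/(L\Lambda^2).$$

*Claim 1.* $B$ has a partition into admissible sets with $\sum_Pd(P)\le19Lk$.

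We maintain a set $U$ and a partition of $B\setminus U$, initially $U=\emptyset$ and $\{B\}$. While some class $W$ has $|W|>\sigma$, proceed as follows.

If some $A\subseteq V$ has $d(A)\le k$ and $|W|/3\le|A\cap W|\le2|W|/3$, split $W$ by $A$.

Otherwise, the sets $A$ with $d(A)\le k$ and $|A\cap W|<|W|/3$ form a tangle of order $k+1$. By the choice of $k$, one of them, say $A'$, has $d(A')<|A'\cap Y|$. This set is not light in the original tangle. So $A=V\setminus A'$ is light, has $d(A)<y$, and contains more than two thirds of $W$. Add $A$ to $U$ and remove its vertices from all classes.

Each step lowers $\sum_W\max\{0,3|W|/\sigma-1\}$ by at least 1, so there are at most $9L$ steps. At the end $U$ is light and $d(U)\le9Ly$.

As $C$ is closed, $d(C\cup U)\ge d(C)$. This means that $d(C,U\cap B)\le d(U\cap B,B\setminus U)\le d(U)$. Hence $d(U\cap B)\le18Ly$, so $U\cap B$ is admissible. We add it as a class if it is non-empty. Each step cut at most $k$ edges, and $d(B)<k$. This proves Claim 1.

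Let $\phi(x)=x\log(2x)$, so that $x\le\phi(x)\le x\Lambda/4$ for $1\le x\le N$. Choose a partition of $B$ into admissible *parts* that minimises $\sum_P\phi(d(P))$ and, subject to this, has the most parts. By Claim 1, the sum is at most $5L\Lambda k$. A part $P$ is *large* if $d(P)\ge b_0$, and *small* otherwise.

*Claim 2.*

1. Every part is connected and $\Lambda$-linked.
2. If $P$ is large, then a light set $A$ of the port tangle of $H_P$ with $d(A)=1$ contains at most one port.
3. Every union $R$ of parts satisfies $\sum_{P\subseteq R}d(P)\le L^3d(R)$.

Consider splitting a part $P$ into $P_1$ and $P_2$. Let $z=d(P_1,P_2)$ and $a_i=d(P_i,V\setminus P)$, with $a_1\le a_2$. Put $b=d(P)=a_1+a_2$. If $z\le a_1$, both new sets are admissible, and the sum changes by
$$\Delta=\phi(a_1+z)+\phi(a_2+z)-\phi(b).$$

If $z=0$, then $\Delta\le0$ and there are more parts, which is impossible. If $a_1>\Lambda z$, then $a_1+z\le0.7b$, so $\Delta\le2z\log(2b)-a_1/2<0$. This proves (1).

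Suppose $P$ is large, $z=1$ and $2\le a_1\le\Lambda$. Then
$$\Delta\le3(a_1-1)\log(2\Lambda+2)-(a_1-1)\log(2b)<0,$$
since $b\ge\Lambda^4$. So $z=1$ forces $a_1\le1$, which proves (2).

If $d(R)\le k/(L\Lambda^2)$, then $R$ is admissible, and minimality gives $\sum_{P\subseteq R}d(P)\le\phi(d(R))\le\Lambda d(R)$. Otherwise $\sum_{P\subseteq R}d(P)\le5L\Lambda k\le L^3d(R)$. This proves Claim 2.

**Random paths.** Obtain $Q$ from $H_B$ by contracting every part, keeping parallel edges. Let $X$ be the set of its $yh$ ports. We check that Lemma 4 applies with $\beta=3L^3$.

We have $|E(Q)|\le5L\Lambda k\le\beta|X|$. The first cut condition is inequality (2), as $B$ is 1-linked. For the second, let $S$ contain at most half of $X$, so that $|S\cap X|\le d(S)$. The union $R$ of the parts in $S$ has $d(R)\le d(S)+|S\cap X|\le2d(S)$. Claim 2(3) then gives $\operatorname{vol}(S)\le3L^3d(S)$.

Let $M$ be a perfect matching on $Y$. For each $uv\in M$, match the $h$ ports coming from $T_u$ to those coming from $T_v$, and apply Lemma 4. Independently for each $uv\in M$, choose one of its $h$ port pairs uniformly, and then a path according to the unit flow of that pair.

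Every chosen path has length at most $\ell=L^4$. The expected number of paths through any edge of $Q$ is at most $\rho=\gamma/h$, where $\gamma=O(\Lambda)$.

A *bad event* specifies particular paths for $j$ distinct members of $M$, in one of three ways.

- **(E1)** $j=2$, and both paths visit the same small part.
- **(E2)** $j\ge2$, and for some large part $P$ and some connected closed set $A$ of the port tangle of $H_P$ with $d(A)<2j$, each path uses a port in $A$.
- **(E3)** For some large part $P$, all the paths visit $P$, and $j=\lceil11\rho\, d(P)+\Lambda\rceil$.

Fix a member of $M$. We bound the total weight, in the sense of (R7), of the events involving it. We use that, for independent events whose probabilities sum to at most $\mu$, the expected number of $i$-sets of events that all occur is at most $\mu^i/i!\le(e\mu/i)^i$.

The events (E1) contribute at most $4\ell b_0\rho$.

For (E2), the path of the fixed member uses at most $2\ell$ ports of parts. By Lemma 1(b), each port lies in at most $16^j$ eligible sets $A$. Each such $A$ contains at most $2j\Lambda$ ports. The contribution is thus at most
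$$\sum_{j\ge2}2^j\cdot2\ell\cdot16^j\,\frac{(2j\Lambda\rho)^{j-1}}{(j-1)!}\le\sum_{j\ge2}64\ell\,(352\Lambda\rho)^{j-1}=O(\ell\Lambda\rho).$$

For (E3), each part contributes at most $(2e\rho\, d(P)/j)^j\le2^{-\Lambda}$, and there are at most $N$ parts.

Since $\rho=O(\Lambda/L^6)$, the total is less than $1/2$. By (R7), we can fix paths that avoid all bad events.

**Inside the parts.** The paths are edge-disjoint in $Q$. Indeed, a shared edge at a small part gives (E1), and a shared edge at a large part gives (E2) with $A$ the closure of its port. A small part is visited by at most one path, which we complete inside that part.

Let $P$ be large, let $b=d(P)$, and let $Y_P$ be the set of ports of $H_P$ used by the paths. Suppose $Y_P\neq\emptyset$. We show that $Y_P$ is free in the port tangle, which has order $b/(3\Lambda)$.

Otherwise some light $A$ has $|A\cap Y_P|>d(A)$. Passing to a component and then to its closure, we may assume that $A$ is connected and closed. If $j$ paths use ports in $A$, then $1\le d(A)<|A\cap Y_P|\le2j$. Claim 2(2) excludes $j=1$, and (E2) excludes $j\ge2$. So $Y_P$ is free.

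Each path visits $P$ at most once, so $|Y_P|\le y$. By (E3), also $|Y_P|\le22\rho b+2\Lambda$. There are two cases.

If $\rho b\le\Lambda$, then $|Y_P|\le24\Lambda$. By the choice of $b_0$, Lemma 3 shows that $Y_P$ is routable.

If $\rho b>\Lambda$, then $|Y_P|\le24\rho b$, and so
$$\frac{b}{3\Lambda}\ge\frac{h}{72\Lambda\gamma}|Y_P|\ge\lambda_{r-1}|Y_P|.$$
We now use that $P$ is admissible. If $|P|\le\sigma$, then $H_P$ has at most $n/L$ edges. If $b\le k/(L\Lambda^2)$, then $|Y_P|\le48\gamma y/(L\Lambda^2)\le y/L$. Either way $|E(H_P)|\,|Y_P|\le L^{r-1}$, and $Y_P$ is routable by induction.

In each large part, route the matching that the paths induce on $Y_P$. These drawings have no leaves outside $Y_P$, so they avoid the unused ports. Finally, extend each path to its leaves $u$ and $v$ inside $T_u$ and $T_v$. The parts and the sets $T_u$ are pairwise disjoint, so we obtain a $K$-drawing of $M$. ∎

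### 3.5 Completing the Proof

*Proof of Theorem 3.* By increasing $c$, we may assume that $t$ is large. Let $F$ have $m$ vertices. By Observation 1, at the cost of doubling $m$, we may assume that none is isolated.

By (R1), it suffices to find the drawing in a connected subcubic graph with $O(t^4)$ edges and treewidth $t'=t/(\log t)^{O(1)}$. Subdivide one of its edges and attach a leaf $u_0$ to the new vertex. Call the result $H$, and take $N=\Theta(t^4)$ with $N\ge|E(H)|$.

Take a bramble that cannot be hit by $t'$ vertices. If $d(A)<t'/6$, the members of the bramble that avoid all ends of the edges leaving $A$ lie on one side of the cut. Declare the other side light. For any three such cuts, one member avoids the ends of all their edges. So this is a tangle of order $t'/6$.

The set $\{u_0\}$ is free. Lemma 2 gives a 1-linked set $B$ with $d(B)=\Omega(t')$, which avoids the two added vertices. Every set of ports of $H_B$ is free in its port tangle.

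Identify $V(F)$ with $m$ ports of $H_B$, and apply Lemma 2 in $H_B$ with $h$ as large as possible. We get disjoint connected sets $T_u$, for $u\in V(F)$, and a 1-linked set $B'$ with $\Omega(t')$ ports, of which $h\ge3$ come from each $T_u$.

For each edge $uv$ of $F$, match one port from $T_u$ with one from $T_v$, using distinct ports. These at most $3m$ ports are free in a tangle of order $\Omega(t')$. Take $r=\lceil2\log N/\log L\rceil$. Then $L^r\ge N^2$ and
$$\lambda_r=2^{O(\sqrt{\log t\log\log t})}.$$
So Lemma 5 routes the matching if $c$ is large enough. Join the at most three chosen edges at each $T_u$ by a minimal tree in $T_u$. This gives a $K$-drawing of $F$ in $H[B]$. ∎

## 4 The Proofs of Theorems 2 and 4

*Proof of Theorem 2.* The upper bound is C1⁺.

For the lower bound we need a universal graph. A Beneš network with $\Theta(p)$ inputs has $O(p\log p)$ nodes. It joins inputs to outputs by node-disjoint forward paths in any prescribed way, and the paths can be found in polynomial time [26]. Split each node into an edge that separates its incoming from its outgoing edges. Add $p$ vertices, each adjacent to three inputs of its own, and join the outputs in pairs. The resulting subcubic graph $U_p$ contains a subdivision of every subcubic graph with at most $p$ vertices, and we can find it in polynomial time.

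Let $G$ be $\mathcal H$-subgraph-free, with at most $n$ vertices and treewidth $t=t_{\mathcal H}(n)$. The bound is trivial for bounded $t$, so let $t$ be large. Put $m=\lfloor t^{1-\varepsilon}\rfloor$. Choose $p=O(m)$ that bounds $|V(F_\varphi)|$ for all formulas $\varphi$ with at most $m$ clauses. By Theorem 3, $G$ contains a $K$-drawing of $U_p$. We hard-wire it into a circuit.

On input $\varphi$, the circuit finds a subdivision of $F_\varphi$ in $U_p$. By Observation 1, it extracts a $K$-drawing $D\subseteq G$ of $F_\varphi$. It then applies C23⁺. The graph $D$ is $\mathcal H$-subgraph-free and has at most $n$ vertices, so the circuit can finish by simulating the algorithm for $\Pi$.

The circuit has size $T(n)^{O(1)}$. Hence $\log T(n)=\Omega(m^{1-\varepsilon})=\Omega(t^{1-2\varepsilon})$, and $\varepsilon$ was arbitrary. ∎

*Proof of Theorem 4.* Bounded treewidth is covered by C1, so suppose that the treewidth is unbounded. Let $q$ be the period, with threshold $\ell$. As $q$ and $k$ are coprime, there are arbitrarily large $p>\ell$ with $p\equiv0\pmod q$ and $p\equiv1\pmod k$. Fix one.

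Let $F$ be planar and subcubic. By (R4), the class contains a subdivision of $F$ in which all path lengths are multiples of $p$. Shortening threads by $q$ at a time, we find that it contains the $(p-1)$-subdivision of $F$. As $k$ divides $p-1$, a planar problem $\Pi$ is hard on the class.

Now suppose that $\mathcal H$ has only finitely many non-planar members, and choose $p$ larger than their orders. We show that the class contains the $(p-1)$-subdivision of every subcubic $F$, so that C3 applies.

Suppose that this subdivision contains some $J\in\mathcal H$. Its girth is at least $3p$, so $J$ is planar. The edges of $F$ whose paths lie entirely in $J$ form a planar graph. Each remaining piece of $J$ is part of a single path, and we accommodate it by adding a pendant or isolated edge. This gives a planar subcubic graph whose $(p-1)$-subdivision contains $J$, contrary to the previous paragraph. ∎

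## 5 Applications

### 5.1 Problems with Almost Tight Bounds

In List $k$-Colouring, we seek a proper colouring in which each vertex takes a colour from its own list, a subset of $\{1,\dots,k\}$. In Weighted (Independent) Dominating Set, we seek an (independent) dominating set whose vertex weights sum to at most a given budget.

**Theorem 6.** *List $k$-Colouring for fixed $k\ge3$, Weighted Dominating Set and Weighted Independent Dominating Set satisfy C1⁺ and C23⁺.*

*Proof.* Standard dynamic programming solves these problems in time $2^{O(w)}n^{O(1)}$ [24, Chapter 7]. For C23⁺ we use an intermediate problem.

A *network* is a subcubic multigraph whose vertices are *clauses* or *switches*. The edges at a switch are divided into two non-empty sides. The network is *satisfiable* if each edge can be given to one of its ends so that every clause receives at least one edge and every switch receives all edges of one of its sides. Subdividing an edge by a clause or a switch does not affect satisfiability.

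Given a 3-CNF formula, replace each variable by a cycle of implications among at least two copies, with each occurrence using its own copy. The incidence graph is then an equivalent network of linear size, in which a variable is a switch that takes the edges of its false literal. This replacement can be made to preserve planarity.

Lichtenstein [28] gave a planar formula with variables $x,z,x',z'$, in this order on the outer face, that enforces exactly $x=x'$ and $z=z'$. Attach leaves $a,a',b,b'$ as occurrences of $x,\neg x',z,\neg z'$, and convert the formula as above. The result is a crossover $K$. It can be satisfied exactly when it receives one of the edges at $a,a'$ and one of the edges at $b,b'$. So it acts as two clauses of degree 2, and inserting it at a crossing preserves satisfiability.

Replace $K$ and the network by their 19-subdivisions. Every drawing is then a subdivision $D$ of an equivalent network, with each edge replaced by a path of length at least 20. It remains to build an instance on $D$.

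*List 3-Colouring.* Give a clause one colour for each incident edge, and a switch one colour for each side. The colour of a vertex says which edges it claims. For each network edge $uv$, we must forbid exactly one pair of colours $(i,j)$ at $(u,v)$.

Let its path have $r$ inner vertices. Choose colours $c_0=i,c_1,\dots,c_r=j$ so that consecutive ones differ and all three occur. Give the $s$th inner vertex the list $\{c_{s-1},c_s\}$.

If $u$ has colour $i$, every inner vertex must take its second colour, so $v$ cannot have colour $j$. Any other pair extends to the path. If $u$ has colour $i$, use second colours throughout. If $v$ has colour $j$, use first colours throughout. If neither holds, choose $s$ with $c_{s-1}\ne c_{s+1}$, and use first colours up to the $s$th vertex and second colours afterwards.

*Weighted (Independent) Dominating Set.* We *ban* some vertices by giving them weights above the budget. All others have weight 1. A *short cell* is an edge. A *long cell* is a path $p_1\dots p_7$ with $p_4$ banned. All outside neighbours of a cell will be banned and adjacent to its ends.

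Dominating a short cell costs 1, and dominating a long cell costs 3. A cheapest choice contains at most one end of the cell. Either end can be included in an independent cheapest choice; for a long cell, take $\{p_1,p_3,p_6\}$ or $\{p_2,p_5,p_7\}$. Let the budget be the sum of these costs. Then a cell acts as a switch, with its two ends as sides, and a banned vertex outside the cells acts as a clause.

Ban every clause of the network. At every switch, form a short cell from the switch and its neighbour along an edge that is alone on its side. Fill the rest of each path with cells and banned vertices alternately. A cell together with one banned vertex occupies 3 or 8 vertices, and every integer from 14 onwards is a sum of threes and eights. So the paths can be filled exactly. This only subdivides the network, so the instance is equivalent. ∎

### 5.2 Further Problems for Every Set $\mathcal H$

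For some other C123-problems, the grid method of [7] gives a coarser classification.

**Theorem 7.** *Assume non-uniform SH. Let $\Pi$ be List Colouring, (Induced) Disjoint Paths, or Edge or Node Multiway Cut, and let $\mathcal H$ be arbitrary. On $\mathcal H$-subgraph-free graphs:*

- *$\Pi$ is solvable in quasi-polynomial time if and only if $t_{\mathcal H}(n)=(\log n)^{O(1)}$;*
- *$\Pi$ is $\mathsf{NP}$-hard under polynomial-size circuit reductions if and only if $t_{\mathcal H}(n)=n^{\Omega(1)}$.*

*Proof.* Standard dynamic programming solves these problems in time $n^{O(w)}$. We claim that, for some $\delta>0$, 3-SAT with $t_{\mathcal H}(n)^\delta$ clauses reduces to instances in the class with at most $n$ vertices, by circuits of size $n^{O(1)}$.

For List Colouring, this follows from Theorem 6 and the proof of Theorem 2. The other problems are $\mathsf{NP}$-hard on planar subcubic graphs (see [1]). Their answers do not change under further subdivision, once every edge has been subdivided. A planar subcubic graph on $p$ vertices can be embedded in a grid of side $O(p)$ in polynomial time [29]. Hard-wiring the grid model from (R2) proves the claim.

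The claim gives the hardness statement and the necessity of polylogarithmic treewidth. Finally, a reduction from $m$ clauses to at most $m^c$ vertices gives 3-SAT circuits of size $2^{O(t_{\mathcal H}(m^c)\log m)}$. This forces $t_{\mathcal H}(m^c)\ge\sqrt m$ for large $m$, and $t_{\mathcal H}$ is non-decreasing. ∎

### 5.3 Sets with a Period

A finite set has period 1. Indeed, a small subgraph misses an inner vertex of every long thread, and the thread can be lengthened or shortened there. A set of all cycles whose lengths lie in one residue class modulo $q$ has period $q$.

Suppose that $\mathcal H$ is definable in counting monadic second-order logic with edge quantification. Then so is the class of $\mathcal H$-subgraph-free graphs. By Courcelle's recognisability theorem [27], paths with two marked ends fall into finitely many classes whose members are interchangeable in every graph. Two lengths $\ell$ and $\ell+q$ therefore lie in one class, so $\mathcal H$ has period $q$.

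By the proofs in [1], Edge Steiner Tree, Long Cycle, (Induced) Disjoint Paths, and Edge and Node Multiway Cut are planar with step 1. By Theorem 4, each is polynomial-time solvable or $\mathsf{NP}$-hard on every definable monotone class, according to whether its treewidth is bounded.

## 6 Limitations

### 6.1 No Dichotomy for All Sets

*Proof of Theorem 5.* We use Ladner's delayed diagonalisation [15]. Let $\mathcal G_i$ consist of the subcubic graphs of girth greater than $i$ in which any two vertices of degree 3 are at distance greater than $i$. By C3, $\Pi$ is $\mathsf{NP}$-hard on each $\mathcal G_i$.

For non-decreasing $f$, the class $\mathcal G_f=\{G:G\in\mathcal G_{f(|V(G)|)}\}$ is monotone. Let $\Pi_f$ be the set of yes-instances whose graph lies in $\mathcal G_f$. List the following requirements alternately, for $j=1,2,\dots$.

- The $j$th clocked polynomial-time algorithm does not decide $\Pi_f$.
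- The $j$th clocked polynomial-time function does not reduce SAT to $\Pi_f$.

Put $f(0)=0$. If the current requirement is of the first kind, put $f(n)=f(n-1)$; otherwise put $f(n)=n$. Then run $n$ steps of a brute-force search for an input witnessing the current requirement, using only values of $f$ already defined. If the search succeeds, move to the next requirement. Thus $f$, and membership in $\mathcal G_f$, are computable in time polynomial in $n$.

Suppose that we stay forever at a requirement of the first kind. Then $\Pi_f\in\mathsf P$. Also $f$ is bounded, so $\mathcal G_f$ contains some $\mathcal G_i$.

Suppose that we stay forever at one of the second kind. Then $\Pi_f$ is $\mathsf{NP}$-hard. Also all large graphs in $\mathcal G_f$ are forests, so $\Pi_f\in\mathsf P$ by C1.

Both cases give $\mathsf P=\mathsf{NP}$, so every requirement is met. ∎

### 6.2 The Threshold Is Not Exactly Logarithmic

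One might hope that polynomial time is equivalent to $t_{\mathcal H}(n)=O(\log n)$. The subexponential algorithms for 3-SAT reported in [13] refute this.

**Theorem 8.** *If 3-SAT with $m$ clauses is solvable in time $2^{o(m)}$, then there is a set $\mathcal H$, with $t_{\mathcal H}(n)/\log n$ unbounded, for which List 3-Colouring is polynomial-time solvable on $\mathcal H$-subgraph-free graphs.*

*Proof.* Consider a subcubic instance with at most $m$ vertices of degree 3. Replace every maximal thread by the constraint that it imposes on its ends. In polynomial time, this gives an equivalent formula with $O(m)$ clauses. It can be solved in time $s(m)=2^{o(m)}$, where $s$ is non-decreasing.

Take the class of all subgraphs of $s(m)$-subdivisions of cubic graphs on $m$ vertices, over all $m$. Each such subgraph is a forest or has more than $s(m)$ vertices, so the problem is polynomial-time solvable on the class. Subdivided cubic expanders have treewidth $\Omega(m)$ and only $2^{o(m)}$ vertices. ∎

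### 6.3 The Assumptions

The lower bound of Theorem 2 cannot be proved without an assumption like SH. For List 3-Colouring and $\mathcal H=\emptyset$, it rules out time $2^{n^{1-\varepsilon}}$ for 3-SAT on $n$ variables, and this is equivalent to SH [13].

Coprimality cannot be dropped from Theorem 4. Independent Set has step 2 and the set of odd cycles has period 2. The problem is easy on bipartite graphs, although they have unbounded treewidth.

## 7 Conclusions

For arbitrary $\mathcal H$, a dichotomy between $\mathsf P$ and $\mathsf{NP}$-completeness is impossible unless $\mathsf P=\mathsf{NP}$. Under C1⁺ and C23⁺ it is replaced by a scale, on which the growth of treewidth determines the exponent of the running time. We have not obtained this for every problem in [1], and three questions remain.

**Open Problem 1.** Can the loss in Theorem 3 be made polylogarithmic?

**Open Problem 2.** Does the conclusion of Theorem 2 hold for Disjoint Paths and Multiway Cut? A natural approach would be a version of Theorem 3 in which each edge is represented by several parallel paths.

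**Open Problem 3.** What replaces treewidth when the period and the step are not coprime, for instance for Independent Set and sets of even period?
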